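\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\title{Online Maximum Flow Time with Structured Processing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If each job may run only on a prescribed subset of $m$ machines, every online algorithm for the maximum flow time has competitive ratio $\Omega(m)$. In replicated storage these subsets are far from arbitrary: typically, they consist of $k$ consecutive machines of a ring. For this structure, the known lower bound is a constant, while the standard greedy rule has ratio at least $m-k+1$.

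We show that the optimal ratio on the ring is $\Theta(\log m)$ for every $2\le k\le m/3$. For nested sets, where the known lower bound is logarithmic, we show that it is $\Theta(m)$. We then consider an arbitrary graph that specifies which machines can share a job. The worst ratio over graphs of maximum degree $\Delta\ge3$ is $\Theta(\sqrt{\Delta m})$, and a polylogarithmic ratio is attainable if and only if the graph has polylogarithmic bandwidth. Our algorithms are deterministic, handle arbitrary job sizes, and use no extra speed. Our lower bounds hold for randomized algorithms and unit jobs.
\end{abstract}

\section{Introduction}

The \emph{maximum flow time} of a schedule is the longest time that any job spends in the system, and it is the basic worst-case measure of latency. Formally, each job $j$ has a release time $r_j$, a size $p_j$, and a \emph{processing set} $M_j$ of machines that can run it. The goal is to minimize the largest difference between the completion and the release of a job, without knowing future jobs. Processing sets arise whenever a request can only be served by the machines that store its data.

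If every job can run everywhere, first-in-first-out has a constant competitive ratio~\cite{BCM}. For arbitrary processing sets, Anand, Bringmann, Friedrich, Garg, and Kumar~\cite{Anand} proved a lower bound of $\Omega(m)$. Canon, Dugois, and Marchal~\cite{CDM} observed that real replication schemes are regular, and studied whether this helps. Their main case is that of key-value stores, where each item is copied to $k$ consecutive machines of a ring. They proved a lower bound of $2$ for this case, and showed that the Earliest Finish Time rule has ratio at least $m-k+1$. For nested processing sets, they proved a lower bound of order $\log m$. This leaves a wide gap for both structures. To our knowledge, no $o(m)$-competitive algorithm was known on the ring, even for $k=2$.

The difficulty is that a fully loaded system never recovers lost capacity. Consider two machines, each receiving one dedicated unit job per time unit, and a single extra job that may run on either. Once the algorithm has run the extra job on the first machine, the adversary omits one dedicated job of the second. An offline schedule has now caught up. The algorithm has left a machine idle and stays one job behind for as long as the full load lasts. The question is how such errors accumulate across many machines.

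\subsection{Our Contribution}

We determine the optimal competitive ratio for both structures, and identify the property of a replication graph that permits a polylogarithmic ratio.

\paragraph{Replication on a ring.}
In Section~\ref{sec:ring}, we give an $O(\log m)$-competitive algorithm for every family of arcs in which no arc lies in the interior of another (Theorem~\ref{thm:ring}). The algorithm controls the work that crosses each cut of the ring, and keeps it close to that of all offline schedules that may still turn out to be correct. We prove a matching lower bound for arcs of any fixed length $2\le k\le m/3$.

\paragraph{General graphs and local density.}
In Section~\ref{sec:graphs}, processing sets are cliques of a given graph of maximum degree $\Delta$. Let $D$ be its local density, that is, the largest ratio between the number of other vertices in a ball and its radius. We show that the optimal ratio is $\Omega(\sqrt D)$ and $O(\min\{\sqrt{\Delta m},D^2\log^2m\})$ (Theorem~\ref{thm:graphs}). The upper bound is attained by an algorithm that assigns each job upon arrival.

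\paragraph{Consequences for nested sets, trees, and grids.}
In Section~\ref{sec:cons}, we derive the tight ratios $\Theta(m)$ for nested sets and for general intervals, $\Theta(\sqrt{\Delta m})$ for maximum degree $\Delta\ge3$, and $\Theta(\sqrt m)$ for the square grid (Theorem~\ref{thm:cons}). Thus a path admits a logarithmic ratio, while a tree of degree three may force $\Omega(\sqrt m)$.

\subsection{Further Related Work}

Positive results for arbitrary processing sets rely on extra resources. A ratio of $2/\varepsilon$ is possible with speed $1+\varepsilon$~\cite{Anand}, and a constant ratio is possible if a small fraction of the jobs may be rejected~\cite{CDGK}. Related machines admit a constant ratio without augmentation~\cite{BC}. The fractional relaxation we use is the standard one from the offline problem~\cite{BK}.

On the technical side, we use ideas from online rounding. Bounding the total error of every set of $\ell$ coordinates by a concave function of $\ell$ underlies the analyses of greedy rules by Adler et al.~\cite{Adler}, Cembrano et al.~\cite{CCGV}, and Bansal et al.~\cite{BPSS}. There the vector being tracked is known. Ours is the load of an unknown offline schedule, and we replace the function of $\ell$ by one that depends on the geometry of the set. Our lower bound for graphs adapts B\'ar\'any's use of the convex hull of the reachable positions in balancing games~\cite{Barany}; see Fiat et al.~\cite{Fiat} for a lower bound in terms of the degree in the carpool problem. We pass from deterministic to randomized lower bounds by repetition, as Ajtai et al.~\cite{Ajtai} do.

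Finally, the logarithm on the ring has a counterpart in gradient clock synchronization~\cite{FL,LLW}, and our halving adversary follows the pattern of the lower bounds there. The algorithms for that problem let a clock run faster than the drift it must correct. Our machines have no such advantage.

\section{Instances, Competitiveness, and Offline References}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, $z^+=\max\{z,0\}$, and $x(S)=\sum_{i\in S}x_i$, and we let $\one$ be the all-ones vector. There are $m\ge2$ identical machines and a known family of admissible processing sets. An \emph{instance} is a finite sequence of jobs with sets from this family. A schedule runs each job $j$ without interruption on one machine of $M_j$, starting no earlier than $r_j$. The least possible maximum flow time is denoted by $\OPT$.

An online algorithm learns of a job at its release. It is \emph{$\rho$-competitive} if its expected maximum flow time is at most $\rho\cdot\OPT$ on every instance. It is an \emph{immediate-dispatch} algorithm if it chooses the machine of each job upon release. All our lower bounds apply to randomized algorithms that may postpone this choice.

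A set of jobs is \emph{$F$-feasible} if all sizes are at most $F$ and the jobs can be split fractionally within their processing sets so that, for all $s\le t$, each machine gets at most $t-s+F$ work from the jobs released in $[s,t]$. Every instance is $\OPT$-feasible, and subsets of $F$-feasible sets are $F$-feasible.

Consider a $1$-feasible set and cut time into half-open \emph{steps} of length $B$. The jobs released in a step form its \emph{batch}. A \emph{reference} for steps $1,\dots,T$ consists of fractional assignments of the batches, with load vectors $\ell^*_t$, and \emph{paddings} $\pi_t\in\RR^m_{\ge0}$ such that
\begin{equation}\label{eq:ref}
q_0=0,\qquad q_t=q_{t-1}+\ell^*_t+\pi_t-B\one\in[0,1]^m\quad\text{for all }t\in[T].
\end{equation}
Thus $q_t$ is an offline backlog, and $\pi_t$ fills the idle time. A reference always exists: take a $1$-feasible assignment and the paddings that give $q_t=(q_{t-1}+\ell_t^*-B\one)^+$. The assignments of a reference cannot be found online, but its paddings can.

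\begin{proposition}\label{prop:pad}
There is a rule that chooses $\pi_t$ at the end of step $t$ such that, for every $1$-feasible set and every $T$, there is a reference for steps $1,\dots,T$ with paddings $\pi_1,\dots,\pi_T$.
\end{proposition}

The rule pads as little as possible, and an exchange of flow paths shows that this never needs to be undone. The proofs for this section are in Appendix~\ref{app:prelim}.

An online procedure is a \emph{$(B,L)$-dispatcher} if, on every $1$-feasible set, it assigns each job to a machine of its processing set by the end of its step, and the resulting load vectors $\ell_t$ satisfy
\begin{equation}\label{eq:disp}
\ell_t\le B\one+b_t-b_{t-1}\quad\text{for some }b_0,b_1,\ldots\in[-L,L]^m.
\end{equation}
The next two lemmas remove the need to know $\OPT$ and the need to consider randomization.

\begin{lemma}\label{lem:double}
A $(B,L)$-dispatcher yields a $(12B+8L)$-competitive algorithm. If the dispatcher assigns jobs upon release, so does the algorithm.
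\end{lemma}

\begin{lemma}\label{lem:yao}
Let $\mathcal F$ be a finite set of instances with $\OPT\le2$. If every deterministic algorithm has maximum flow time above $L$ on some member of $\mathcal F$, then no randomized algorithm has ratio below $L/2$.
\end{lemma}

\section{Replication on a Ring and Logarithmic Competitiveness}\label{sec:ring}

In this section, machines are residues modulo $m$. Consider a set of integer intervals, each with at most $m$ elements, that is invariant under translation by $m$. Suppose that it contains no two intervals $[\alpha,\beta]$ and $[\alpha',\beta']$ with $\alpha<\alpha'\le\beta'<\beta$. We call the family of their residue sets \emph{monotone}. The windows of $k$ consecutive machines, on a ring or on a line, form a monotone family. So do the windows with $k$ or $k+1$ machines.

\begin{theorem}\label{thm:ring}
Every monotone family admits a deterministic $O(\log m)$-competitive algorithm. Conversely, let $k\ge2$ and $m>2k$. For the windows of $k$ consecutive machines of a line, no algorithm has ratio below $\frac14\log_2(m-2k)-1$, even with unit jobs.
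\end{theorem}

\begin{corollary}
For $2\le k\le m/3$, the optimal ratio for windows of $k$ consecutive machines is $\Theta(\log m)$, both on a line and on a ring.
\end{corollary}

The theorem follows from Lemmas~\ref{lem:ringalg} and~\ref{lem:ringlb} below, together with Lemma~\ref{lem:double}. The proofs are in Appendix~\ref{app:ring}.

\paragraph{Assignments as cuts.}
By monotonicity, a batch can be sorted so that both endpoints of the intervals are non-decreasing. To assign the batch, it then suffices to cut the sorted list between each two neighboring machines. Call a finite nonempty set of reals \emph{fine} if its consecutive elements differ by at most $1$.

\begin{lemma}\label{lem:cuts}
For a batch with sizes at most $1$ and total size $P$, there are fine sets $(\Phi_i)_{i\in\ZZ}$ with $\Phi_{i+m}=\Phi_i+P$ and the following properties.
\begin{enumerate}[label=\normalfont(\roman*),nosep]
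\item For every fractional assignment with loads $\ell^*$, there are $\phi^*_i\in\conv\Phi_i$ with $\phi^*_{i+m}=\phi^*_i+P$ and $\phi^*_i-\phi^*_{i-1}=\ell^*_i$.
\item For all $\phi_i\in\Phi_i$ with $\phi_{i+m}=\phi_i+P$, there is an integral assignment whose load on machine $i$ is at most $(\phi_i-\phi_{i-1})^+$.
\end{enumerate}
\end{lemma}

\paragraph{The cut selection algorithm.}
We keep the cumulative cut positions close to those of a reference. The errors at two cuts at cyclic distance $a$ may differ by
\[
g(a)=\tfrac32\,a\log_2(3m/a),\qquad g(0)=0,
\]
and we abbreviate $g(u,v)=g(\dist(u,v))$. Since reference backlogs lie in $[0,1]$, the unknown positions are $1$-Lipschitz after a known shift. The next lemma shows that one choice serves all candidates at once.

\begin{lemma}\label{lem:select}
Let $(Y_i)_{i\in\ZZ_m}$ be fine sets. Call $y^*\in\RR^{\ZZ_m}$ \emph{plausible} if, for all $u,v$,
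\[
|y^*_v-y^*_u|\le\dist(u,v)\quad\text{and}\quad\min Y_v-\max Y_u\le g(u,v)+y^*_v-y^*_u.
\]
If a plausible vector exists, then there are $y_i\in Y_i$ such that $y_v-y_u\le g(u,v)+y^*_v-y^*_u$ for all $u,v$ and all plausible $y^*$.
\end{lemma}

The function $g$ is chosen so that $g(a)+g(a')-g(a+a')\ge3\min\{a,a'\}$. This margin pays for the uncertainty about $y^*$, with one unit left over for the indivisibility of jobs. The values $y_i$ can then be fixed one at a time, as in the classical extension of Lipschitz functions~\cite{McShane}. Applying the lemma in every step gives the upper bound.

\begin{lemma}\label{lem:ringalg}
Every monotone family has a $(2L,L)$-dispatcher with $L=1+\frac32\log_2(3m)$.
\end{lemma}

\paragraph{Construction of the hard instances.}
The adversary keeps the system fully loaded and tries to starve a machine. It maintains an interval of machines and releases extra work that could be absorbed by either half. It then withholds work from the half with less pending work and continues inside that half. Each halving lowers the pending work per machine by $1/2$. An algorithm with small flow times therefore runs out of work somewhere, and repetition makes the lost capacity add up.

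\begin{lemma}\label{lem:ringlb}
Let $k\ge2$, $m>2k$, and $h=\lfloor\log_2(m-2k)\rfloor$. For the windows of $k$ consecutive machines of a line, no algorithm has ratio below $(h-3)/4$, even with unit jobs.
\end{lemma}

\section{General Graphs and Local Density}\label{sec:graphs}

We now let $G$ be a graph on $[m]$ with at least one edge, and admit every nonempty clique of $G$ as a processing set. Any family is covered by the graph that joins two machines whenever they belong to a common set. With $\dist$ denoting distance in $G$, the \emph{local density} is
\[
D=\max_{v\in[m],\ r\in\{1,2,\dots\}}\frac{|\{u\ne v:\dist(u,v)\le r\}|}{r}.
\]

\begin{theorem}\label{thm:graphs}
Let $G$ have maximum degree $\Delta$ and local density $D$. There is a deterministic immediate-dispatch algorithm with ratio $O(\min\{\sqrt{\Delta m},D^2\log^2m\})$. Conversely, no algorithm has ratio below $\sqrt D/2-1$, even with unit jobs whose processing sets have at most two machines.
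\end{theorem}

The bandwidth of $G$ is the least $b$ such that the vertices can be ordered with adjacent vertices at most $b$ positions apart. It is at least $D/2$, and Feige~\cite{Feige} proved that it is at most $D\log^{O(1)}m$.

\begin{corollary}
A class of graphs admits ratio $\log^{O(1)}m$ if and only if its bandwidth is $\log^{O(1)}m$.
\end{corollary}

The theorem follows from the four lemmas below, together with Lemma~\ref{lem:double}. The proofs are in Appendix~\ref{app:graphs}.

\paragraph{Dispatching with a cut function.}
Let $w$ assign a non-negative weight to every unordered pair of distinct machines. For disjoint sets, $w(A,A')$ is the total weight between them. Let $\omega=\max_iw(\{i\},[m]\setminus\{i\})$. We call $w$ \emph{cohesive} if, for all disjoint sets $A,A'$ joined by an edge of $G$, there is a nonempty $Z\subseteq A$ with
\begin{equation}\label{eq:coh}
w(Z,A')-w(Z,A\setminus Z)\ge2|Z|,
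\end{equation}
or the same holds with $A$ and $A'$ exchanged.

\begin{lemma}\label{lem:cohesive}
Cohesive weights yield a $(1,\omega+1)$-dispatcher that assigns jobs upon release.
\end{lemma}

The dispatcher lets each set $S$ receive at most $w(S,[m]\setminus S)$ more work than it does in the reference. Cohesion ensures that the sets whose constraints might be nearly tight meet the current processing set in a chain. Some machine of the processing set is therefore safe.

\begin{lemma}\label{lem:weights}
There are cohesive weights with $\omega\le2\sqrt{\Delta m}$, and cohesive weights with $\omega=O(D^2\log^2m)$.
\end{lemma}

The first weights combine a large value on the edges with a small value on all pairs. The second are inversely proportional to distance.

\paragraph{Construction of the hard instances.}
A \emph{hub} consists of disjoint nonempty sets $T_0,T_1,\dots,T_n$ that induce connected subgraphs of $G$, where each $T_j$ with $j\ge1$ is adjacent to $T_0$ and satisfies $|T_j|\le|T_0|$. Its \emph{order} is $R=\sum_{j\ge1}|T_j|/|T_0|$.

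\begin{lemma}\label{lem:hub}
If $G$ contains a hub of order $R$, then no algorithm has ratio below $(R-1)/2$, even with unit jobs whose processing sets are vertices and edges. The same bound holds with $R=m-1$ for the family of all singletons and all prefixes of $[m]$.
\end{lemma}

For each $j$, the adversary can release $|T_j|$ extra jobs and reveal only later whether they belonged on $T_0$ or on $T_j$. Each such option creates a kink in the support function of the reachable load vectors. Together, the kinks force the load of $T_0$ to vary by $R$ per machine. Hubs can be found in breadth-first search trees.

\begin{lemma}\label{lem:density}
A graph of local density $D$ contains a hub of order at least $\sqrt D-1$.
\end{lemma}

\section{Consequences for Nested Sets, Trees, and Grids}\label{sec:cons}

A family is \emph{nested} if any two of its sets are disjoint or comparable. The results of Section~\ref{sec:graphs} give tight bounds for these families and for several others.

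\begin{theorem}\label{thm:cons}
The following hold for both deterministic and randomized algorithms.
\begin{enumerate}[label=\normalfont(\roman*),nosep]
\item The optimal ratio is $\Theta(m)$ for the worst nested family, and for the family of all intervals.
\item For $3\le\Delta<m$, the optimal ratio for the worst graph of maximum degree at most $\Delta$ is $\Theta(\sqrt{\Delta m})$. The lower bound holds on a tree.
\item The optimal ratio for the $\sqrt m\times\sqrt m$ grid is $\Theta(\sqrt m)$.
\item Arcs of a ring with at most $k$ machines admit ratio $O(k^2\log^2m)$ with immediate dispatch.
\end{enumerate}
\end{theorem}

\begin{proof}
All upper bounds follow from Theorem~\ref{thm:graphs}. In (i) we use $\Delta<m$. In (iv) we use the graph that joins machines at cyclic distance below $k$, which has $D\le2k$.

The lower bounds follow from Lemma~\ref{lem:hub}. For (i), singletons and prefixes form a nested family of intervals. For (ii), let $s=\lfloor\sqrt{m/\Delta}\rfloor$. Let $T_0$ be a path on $s$ vertices, and attach to each of them $\Delta-2$ paths on $s$ vertices. This uses at most $s^2\Delta\le m$ vertices, and any others extend one of the attached paths. The order is $s(\Delta-2)\ge\sqrt{\Delta m}/6$. For (iii), let $T_0$ be the first row and $T_j$ the rest of column $j$. The order is $\sqrt m-1$.
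\end{proof}

\section{Concluding Remarks}

We have determined the competitive ratio of maximum flow time for ring replication, nested sets, and bounded degree. Intervals by themselves do not make the problem easier: the ratio is linear for general intervals, and logarithmic once no interval lies in the interior of another.

Three questions remain. Our $O(\log m)$-competitive algorithm holds jobs back until the end of a step, and we do not know whether immediate dispatch can match it. That algorithm needs only linear programs of polynomial size in each step, whereas the one of Section~\ref{sec:graphs} inspects all sets of machines; an efficient version would be of interest. Finally, for an individual graph, Theorem~\ref{thm:graphs} determines the ratio only up to a polynomial in $D$ and $\log m$. The largest order of a hub may give a sharper description.

\appendix
\section*{Appendix}

\section{Proofs Deferred from Section~\ref{sec:prelim}}\label{app:prelim}

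\subsection{Proof of Proposition~\ref{prop:pad}}

At the end of step $t$, consider the references for steps $1,\dots,t$ whose first paddings are $\pi_1,\dots,\pi_{t-1}$. The rule picks one, say $R$, that minimizes the total padding in step $t$, and lets $\pi_t$ be this padding.

Fix $T$. We show by induction on $t\le T$ that some reference for steps $1,\dots,T$ begins with the paddings $\pi_1,\dots,\pi_t$. This is clear for $t=0$. Let $R'$ be such a reference for $t-1$; its existence also shows that $R$ is well defined. Denote the backlogs and paddings of $R'$ with primes.

We view $R$ and the first $t$ steps of $R'$ as flows. There is a node for each job, supplying its size, and a node $(i,s)$ for each machine $i$ and step $s\le t$. A job of step $s$ has an arc to $(i,s)$ for each machine $i$ in its set. For $s<t$, an arc from $(i,s)$ to $(i,s+1)$ carries the backlog, and $(i,s)$ absorbs $B-\pi_{s,i}$. The node $(i,t)$ absorbs $B$. It has an entering terminal arc that carries the padding and a leaving terminal arc that carries the final backlog.

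The difference $R'-R$ is conserved at every node. It therefore decomposes into cycles and paths between terminal arcs, each agreeing in sign with $R'-R$ on every arc. Adding some of them to $R$, or subtracting some from $R'$, leaves the flow on each arc between its values in $R$ and $R'$, and so preserves feasibility.

A path starts at a machine with $\pi'_{t,i}>\pi_{t,i}$ or $q'_{t,i}<q_{t,i}$, and ends at one with $\pi'_{t,i}<\pi_{t,i}$ or $q'_{t,i}>q_{t,i}$. No path starts at a backlog arc and ends at a padding arc, since adding it to $R$ would reduce the total padding. Now subtract from $R'$ all paths that start at padding arcs. This changes $\pi'_t$ into $\pi_t$ and can only decrease $q'_t$. If $t<T$, add the decrease to $\pi'_{t+1}$. The result is the required reference.\qed

\subsection{Proof of Lemma~\ref{lem:double}}

When a job is released, let $F$ be the least integer power of two, with a possibly negative exponent, for which the jobs seen so far are $F$-feasible. Place the job in \emph{phase} $F$. These values are non-decreasing, and the last one satisfies $F^*<2\,\OPT$. The jobs of phase $F$ form an $F$-feasible set, and we give them to a separate copy of the dispatcher with time unit $F$. Each machine runs its jobs in the order of assignment, without unnecessary idling.

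A time window of length $\tau$ meets at most $\tau/(BF)+2$ steps of phase $F$. By~\eqref{eq:disp}, the jobs of this phase released in the window put at most $\tau+2(B+L)F$ work on a machine. The phases occupy time intervals with disjoint interiors, and their values sum to at most $2F^*$. Hence all jobs released in the window put at most $\tau+4(B+L)F^*$ work on a machine.

Every job is assigned within $BF^*$ of its release. So the work assigned to a machine during $[s,t]$ is at most $t-s+(5B+4L)F^*$. Taking $s$ to be the start of the current busy period shows that a job assigned at time $t$ finishes by $t+(5B+4L)F^*$. Its flow time is at most $(6B+4L)F^*\le(12B+8L)\OPT$.\qed

\subsection{Proof of Lemma~\ref{lem:yao}}

Concatenate $N$ independent uniform members of $\mathcal F$, separated by gaps of length $L+2$ without releases. Then $\OPT\le2$. Fix a deterministic algorithm and condition on the blocks before a given one. If no flow time has exceeded $L$, all machines are empty when this block starts. The algorithm then acts on the block as a deterministic online algorithm, so some flow time exceeds $L$ with probability at least $1/|\mathcal F|$. The expected maximum flow time is thus at least $L(1-(1-1/|\mathcal F|)^N)$. Average over the random choices of a randomized algorithm, and let $N$ grow.\qed

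\section{Proofs Deferred from Section~\ref{sec:ring}}\label{app:ring}

\subsection{Proof of Lemma~\ref{lem:cuts}}

For an empty batch, take $\Phi_i=\{0\}$. Otherwise, choose for each job an interval $[\alpha,\beta]$ representing its set, and create a copy of the job for each translate by a multiple of $m$. Sort the copies lexicographically by $(\alpha,\beta)$, breaking ties by the index of the job. By monotonicity, both $\alpha$ and $\beta$ are non-decreasing in this order. Lay the copies consecutively on the real line, each as a segment whose length is its size. The layout has period $P$.

Let $\underline\phi_i$ be the point that separates the copies with $\beta\le i$ from the others. Let $\overline\phi_i$ be the point that separates those with $\alpha\le i$ from the others. Both sequences are non-decreasing, and $\underline\phi_i\le\overline\phi_i$. Let $\Phi_i$ be the set of segment endpoints in $[\underline\phi_i,\overline\phi_i]$. It is fine, and $\Phi_{i+m}=\Phi_i+P$.

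For (i), lift the fractional assignment to the copies. Let $\phi_i^*$ be $\underline\phi_i$ plus the work that copies with $\alpha\le i<\beta$ place on positions at most $i$. These values have all the stated properties.

For (ii), let $\phi'_i=\max_{i'\le i}\phi_{i'}$. This is a segment endpoint with $\underline\phi_i\le\phi'_i\le\overline\phi_i$, and $\phi'_{i+m}=\phi'_i+P$. Give the copies between $\phi'_{i-1}$ and $\phi'_i$ to machine $i$. They lie after $\underline\phi_{i-1}$ and before $\overline\phi_i$, so they satisfy $\alpha\le i\le\beta$. By periodicity, this assigns each job exactly once. The load is $\phi'_i-\phi'_{i-1}=(\phi_i-\phi'_{i-1})^+\le(\phi_i-\phi_{i-1})^+$.\qed

\subsection{Proof of Lemma~\ref{lem:select}}

Let $\delta(u,v)$ be the minimum of $y_v^*-y_u^*$ over the plausible vectors, and let $\Gamma(u,v)=g(u,v)+\delta(u,v)$. By plausibility,
\begin{equation}\label{eq:compat}
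\min Y_v-\max Y_u\le\Gamma(u,v)\quad\text{for all }u,v.
\end{equation}
We claim that, whenever $c\notin\{u,v\}$,
\begin{equation}\label{eq:tri}
\Gamma(u,c)+\Gamma(c,v)\ge\Gamma(u,v)+1.
\end{equation}
Let $a=\dist(u,c)$ and $a'=\dist(c,v)$, both in $[1,m/2]$. The Lipschitz condition gives $\delta(u,c)\ge\delta(u,v)-a'$ and $\delta(c,v)\ge-a'$. With the symmetric bounds, we obtain
\[
\delta(u,c)+\delta(c,v)\ge\delta(u,v)-2\min\{a,a'\}.
\]
The function $g$ is increasing on $[0,m]$, so $g(u,v)\le g(a+a')$. The binary entropy satisfies $H_2(p)\ge2\min\{p,1-p\}$, so
\[
g(a)+g(a')-g(a+a')=\tfrac32(a+a')\,H_2\Big(\frac a{a+a'}\Big)\ge3\min\{a,a'\}.
\]
Adding the two estimates proves~\eqref{eq:tri}.

We now shrink the sets to singletons, one at a time, keeping $\Gamma$ fixed and preserving~\eqref{eq:compat}. For the current index $c$, let
\[
\lambda=\max_{v\ne c}\big(\min Y_v-\Gamma(c,v)\big),\qquad\mu=\min_{u\ne c}\big(\max Y_u+\Gamma(u,c)\big).
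\]
By~\eqref{eq:compat} and~\eqref{eq:tri}, we have $\mu\ge\lambda+1$. By~\eqref{eq:compat}, we also have $\lambda\le\max Y_c$ and $\mu\ge\min Y_c$. As $Y_c$ is fine, it contains a point $y_c\in[\lambda,\mu]$. Replacing $Y_c$ by $\{y_c\}$ preserves~\eqref{eq:compat}. In the end, $y_v-y_u\le\Gamma(u,v)$ for all $u,v$, as required.\qed

\subsection{Proof of Lemma~\ref{lem:ringalg}}

Let $B=2L$ and choose the paddings by Proposition~\ref{prop:pad}. For the analysis, fix a reference with these paddings. Let $\Phi_{t,i}$ and $\phi^*_{t,i}$ be given by Lemma~\ref{lem:cuts} for batch $t$ and its reference assignment.

By~\eqref{eq:ref}, the average $\bar q_t$ of the entries of $q_t$ depends only on the total sizes and the paddings. The dispatcher can therefore compute the sequence $(z_{t,i})_{i\in\ZZ}$ defined by
\[
z_{t,0}=0,\qquad z_{t,i}-z_{t,i-1}=\sum_{s\le t}(\pi_{s,i}-B)-\bar q_t.
\]
Let $y^*_{t,i}=z_{t,i}+\sum_{s\le t}\phi^*_{s,i}$. Then $y^*_{t,i}-y^*_{t,i-1}=q_{t,i}-\bar q_t\in[-1,1]$. Hence $y_t^*$ is $m$-periodic and $1$-Lipschitz for the cyclic distance.

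At the end of step $t$, the dispatcher applies Lemma~\ref{lem:select} to the $m$-periodic sequence of fine sets
\[
Y_i=z_{t,i}+\sum_{s<t}\phi_{s,i}+\Phi_{t,i}.
\]
The selected points have the form $y_{t,i}=z_{t,i}+\sum_{s\le t}\phi_{s,i}$, which defines $\phi_{t,i}\in\Phi_{t,i}$. The batch is then assigned by Lemma~\ref{lem:cuts}(ii).

Let $e_{t,i}=\sum_{s\le t}(\phi_{s,i}-\phi^*_{s,i})$, so that $e_t=y_t-y_t^*$. We show by induction that the selection is possible and that
\begin{equation}\label{eq:inv}
e_{t,v}-e_{t,u}\le g(u,v)\quad\text{for all }u,v.
\end{equation}
This holds for $e_0=0$. In step $t$, we have $y^*_{t,i}+e_{t-1,i}\in\conv Y_i$, because $\phi^*_{t,i}\in\conv\Phi_{t,i}$. By the induction hypothesis,
\[
\min Y_v-\max Y_u\le y^*_{t,v}-y^*_{t,u}+g(u,v).
\]
So $y_t^*$ is plausible, and Lemma~\ref{lem:select} gives~\eqref{eq:inv}.

Finally, let $b_{t,i}=q_{t,i}+e_{t,i}-e_{t,i-1}$. By~\eqref{eq:inv}, $|b_{t,i}|\le1+g(1)=L$. By~\eqref{eq:ref},
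\[
B+b_{t,i}-b_{t-1,i}=\phi_{t,i}-\phi_{t,i-1}+\pi_{t,i}.
\]
The left side is non-negative since $B=2L$, and the right side is at least $\phi_{t,i}-\phi_{t,i-1}$. Their common value is thus at least $(\phi_{t,i}-\phi_{t,i-1})^+\ge\ell_{t,i}$, which is~\eqref{eq:disp}.\qed

\subsection{Proof of Lemma~\ref{lem:ringlb}}

Let $L=\lfloor h/2\rfloor-1\ge(h-3)/2$. We may assume $L\ge1$. We use only the first $m'=2k+2^h$ machines, and let $U_0=[k+1,k+2^h]$. Unit jobs are released at integer times.

For $k\le c\le k+2^h$, the \emph{feed at $c$} releases, in each time unit, one job \emph{owned} by each machine $i\in[m']$. If $i\le c$, its window has right endpoint $\max\{i,k\}$. If $i>c$, its window has left endpoint $\min\{i,m'-k+1\}$. Each window contains its owner. Moreover:
\begin{quote}
$(\ast)$ If $U=[l,r]\subseteq U_0$ and $l-1\le c\le r$, then a job of the feed at $c$ has a window meeting $U$ if and only if its owner is in $U$.
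\end{quote}
Let $W(U)$ be the remaining work of the released jobs whose windows meet $U$. We measure it at integer times, just before new releases.

An \emph{epoch} starts with $L$ time units of the feed at $k$. It then sets $U=U_0$ and plays $h$ rounds. In a round, let $|U|=2u$, and let $U^-$ and $U^+$ be the halves of $U$, with $c=\max U^-$. The round uses the feed at $c$ and has three parts.
\begin{enumerate}[nosep]
\item In each of $u$ time units, one extra job with window $[c,c+k-1]$ is released.
\item For $L$ time units, only the feed is released.
\item Let $U'$ be a half with the smaller value of $W$. For one time unit, the jobs owned by $U'$ are omitted. The next round uses $U'$.
\end{enumerate}
The instance consists of $m'L+1$ epochs. There are finitely many such instances.

\emph{The offline schedule.} Jobs run on their owners, except in the first part of a round. Suppose $U'=U^-$. In time unit $s=0,\dots,u-1$ of that part, give the extra job to $c$ and move the jobs owned by $c-s+1,\dots,c$ one machine to the left. This is allowed since $k\ge2$. Machine $c-s$ receives two jobs, and all others receive one. So each machine of $U'$ falls behind by one job, and it catches up in the third part. If $U'=U^+$, give the extra job to $c+1$ and shift to the right instead. Hence $\OPT\le2$.

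\emph{The online schedule.} Suppose that a deterministic algorithm keeps all flow times at most $L$. By $(\ast)$, we have $W(U_0)\le L|U_0|$ at the start of the first round of each epoch.

Consider a round that starts with $W(U)=W_0$. Let $I_1$ and $I_2$ be the total idle time of the $m'$ machines in its first two parts and in its third part, respectively. Machines in $U$ can only run jobs counted by $W(U)$. So, by $(\ast)$, we have $W(U)\le W_0+u+I_1$ after the second part. At that moment, every unfinished job belongs to the feed at $c$, and thus meets at most one half of $U$. Hence $W(U')\le(W_0+u+I_1)/2$. In the third part, no job meeting $U'$ is released, and $W(U')$ drops by at least $u-I_2$. At the end of the round,
\[
\frac{W(U')}{|U'|}\le\frac{W_0}{|U|}-\frac12+I_1+I_2.
\]
Summing over the rounds and using $W\ge0$, the idle time in each epoch is at least $h/2-L\ge1$.

The work released in an epoch equals $m'$ times its duration. After the last epoch, the unfinished work is therefore at least $m'L+1$. It cannot be completed within $L$ time units, a contradiction. Lemma~\ref{lem:yao} now gives the bound $L/2\ge(h-3)/4$.\qed

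\section{Proofs Deferred from Section~\ref{sec:graphs}}\label{app:graphs}

\subsection{Proof of Lemma~\ref{lem:cohesive}}

Let $g(S)=w(S,[m]\setminus S)$ and $K=\{x\in\RR^m:x(S)\le g(S)\text{ for all }S\subseteq[m]\}$. Use steps of length $1$, choose the paddings by Proposition~\ref{prop:pad}, and fix a reference with these paddings for the analysis.

The dispatcher keeps a vector $b$, initially zero. It adds the size of each job to the entry of the chosen machine, and adds $\pi_t-\one$ at the end of step $t$. Let $q$ evolve in the same way under the fractional assignment of the reference. During step $t$,
\[
0\le q\le q_{t-1}+\ell_t^*\le q_t+\one\le2\cdot\one.
\]
We maintain the invariant $b-q\in K$. The end of a step does not change $b-q$.

When a job with processing set $M$ arrives, call a set $S$ \emph{risky} if $M\not\subseteq S$ and some $x\in K$ satisfies
\[
b-x\in[0,2]^m\quad\text{and}\quad x(S)>g(S)-1.
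\]
The dispatcher chooses a machine of $M$ that lies in no risky set. This preserves the invariant. Indeed, $(b-q)(S)$ can increase only if $S$ contains the chosen machine and $M\not\subseteq S$. Such a set is not risky, so $(b-q)(S)\le g(S)-1$ before the assignment, and the increase is at most $1$.

To see that the machine exists, it suffices to show that the sets $S\cap M$, for risky $S$, form a chain: they are all proper subsets of $M$. Suppose that $S$ and $S'$ are risky, with witnesses $x$ and $x'$, and that $S\cap M$ and $S'\cap M$ are incomparable. Then $A=S\setminus S'$ and $A'=S'\setminus S$ both meet the clique $M$, so an edge joins them. For nonempty $Z\subseteq A$,
\begin{align*}
x(Z)&=x(S)-x(S\setminus Z)>g(S)-g(S\setminus Z)-1,\\
x'(Z)&=x'(S'\cup Z)-x'(S')<g(S'\cup Z)-g(S')+1.
\end{align*}
When we subtract, the weights from $Z$ to $S\cap S'$ and to $[m]\setminus(S\cup S')$ cancel, and we obtain
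\[
2w(Z,A')-2w(Z,A\setminus Z)-2<(x-x')(Z)\le2|Z|.
\]
Since $|Z|+1\le2|Z|$, inequality~\eqref{eq:coh} fails for every such $Z$. By symmetry, it also fails with $A$ and $A'$ exchanged. This contradicts cohesion.

The entries of $b-q$ sum to zero. The constraints for $\{i\}$ and its complement thus give $|b_i-q_i|\le\omega$. The values $b_t$ at the ends of the steps therefore lie in $[-\omega-1,\omega+1]^m$. They satisfy $\ell_t=\one+b_t-b_{t-1}-\pi_t$, which implies~\eqref{eq:disp}.\qed

\subsection{Proof of Lemma~\ref{lem:weights}}

For the first weights, let $\theta=\sqrt{m/\Delta}$. Give every pair weight $1/\theta$, and add $\theta$ on each edge of $G$. Then $\omega\le m/\theta+\theta\Delta=2\sqrt{\Delta m}$. If an edge joins $A$ and $A'$, then
\[
w(A,A')\ge\theta+|A||A'|/\theta\ge2\min\{|A|,|A'|\}.
\]
So~\eqref{eq:coh} holds with $Z$ equal to the smaller of the two sets.

For the second weights, let $H=D(1+\ln m)$ and use the convention $1/\infty=0$. The $n$th closest other vertex to any $v$ is at distance at least $n/D$. Hence $\sum_{u\ne v}1/\dist(u,v)\le H$. Let
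\[
w(u,v)=\frac{H+2}{\dist(u,v)},
\]
so that $\omega\le H(H+2)$. Suppose that cohesion fails for $A$ and $A'$, and let $i\in A$ and $j\in A'$ be adjacent. For $\mu\in(0,1)$, define
\[
\phi_a=\frac1{\dist(a,i)+\mu}\quad(a\in A),\qquad\psi_v=\frac1{\dist(v,j)+1-\mu}\quad(v\in A').
\]
As $\mu$ ranges over $(0,1)$, the difference $\phi(A)-\psi(A')$ moves continuously from $+\infty$ to $-\infty$. We fix $\mu$ with $\phi(A)=\psi(A')$.

The triangle inequality gives, for $v\in A'$ and distinct $a,a'\in A$,
\begin{equation}\label{eq:kernel}
\frac{\phi_a+\psi_v}{\dist(a,v)}\ge\phi_a\psi_v,\qquad\frac{|\phi_a-\phi_{a'}|}{\dist(a,a')}\le\phi_a\phi_{a'}.
\end{equation}
The second inequality also holds for $\psi$ on $A'$.

Inequality~\eqref{eq:coh} fails for each nonempty level set $Z=\{a:\phi_a>\tau\}$. Integrating over $\tau>0$ yields
\[
\sum_{a\in A}\sum_{v\in A'}w(a,v)\phi_a-\sum_{\{a,a'\}\subseteq A}w(a,a')|\phi_a-\phi_{a'}|<2\phi(A).
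\]
Add the corresponding inequality for $\psi$. By~\eqref{eq:kernel} and the choice of $\mu$, the sum of the left sides is at least
\[
(H+2)\Big(\phi(A)\psi(A')-\frac{\phi(A)^2-\sum_a\phi_a^2}{2}-\frac{\psi(A')^2-\sum_v\psi_v^2}{2}\Big)\ge\frac{H+2}{2}\,\Sigma,
\]
where $\Sigma=\phi_i^2+\psi_j^2$. Since $\phi_i+\psi_j=\frac1\mu+\frac1{1-\mu}\ge4$, we have $\Sigma\ge2(\phi_i+\psi_j)\ge8$. The sum of the right sides is therefore at most
\[
2(\phi_i+\psi_j)+4H\le\Sigma+\frac H2\,\Sigma=\frac{H+2}{2}\,\Sigma,
\]
a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:hub}}

Let $L=\lceil R\rceil-1$. We may assume $L\ge1$. In this proof, the \emph{feed} releases in each time unit, for each machine of the hub, one unit job that can only run on that machine.

Fix $j\in[n]$ and let $s=|T_j|$. Choose distinct machines $u_1,\dots,u_s\in T_0$, write $T_j=\{v_1,\dots,v_s\}$, and fix a path $P_a$ from $u_a$ to $v_a$ inside $T_0\cup T_j$ for each $a\in[s]$. For $\eta\in\{0,j\}$, the \emph{round} $(j,\eta)$ uses the feed and has three parts.
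\begin{enumerate}[nosep]
\item In time unit $a=1,\dots,s$, the jobs of the inner vertices of $P_a$ are replaced by one unit job for each edge of $P_a$.
\item For $L$ time units, only the feed is released.
\item For one time unit, the jobs of $u_1,\dots,u_s$ are omitted if $\eta=0$, and those of $v_1,\dots,v_s$ if $\eta=j$.
\end{enumerate}
A \emph{history} is a finite sequence of rounds. Every history has $\OPT\le2$. Indeed, run each edge job of $P_a$ on its endpoint closer along $P_a$ to $u_a$ if $\eta=0$, and closer to $v_a$ otherwise. Only that end of the path falls behind, by one job, and it catches up in the third part.

For singletons and prefixes, rename the machines $0,\dots,m-1$ and let $T_i=\{i\}$. The first part of round $(j,\eta)$ now adds to the feed one job with processing set $\{0,\dots,j\}$. The offline schedule runs it on machine $\eta$, and again $\OPT\le2$.

Suppose that a deterministic algorithm keeps all flow times at most $L$ on all histories with at most $N$ rounds. For such a history $\sigma$, let $x_i(\sigma)$ be the number of its jobs run on $T_i$, minus $|T_i|$ times its duration. Each job with a choice of machines finishes before the third part of its round. Its machine therefore depends neither on $\eta$ nor on later rounds. Let $c^j=(-j,-1,-2,\dots,-n)$, indexed by $0,\dots,n$. The integer vectors $x(\sigma)$ have the following properties.
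\begin{enumerate}[label=(\alph*),nosep]
\item The entries of $x(\sigma)$ sum to zero, and $x(\emptyset)=0$.
\item If $\sigma'$ extends $\sigma$, then $x_i(\sigma')\le x_i(\sigma)+L|T_i|$ for all $i$.
\item If $\sigma_\eta$ is $\sigma$ followed by $(j,\eta)$, then $x_0(\sigma_j)-x_0(\sigma_0)=|T_j|$, and $c^j\cdot x(\sigma_\eta)\ge c^j\cdot x(\sigma)$ for both $\eta$.
\end{enumerate}
Property (a) holds because the work released in a round equals the capacity of the hub during that round. Property (b) holds because the jobs released in a period of length $\tau$ are run within a period of length $\tau+L$. For (c), note that $c^j_0=c^j_j$. In the case of a graph, the round only moves work between $T_0$ and $T_j$. In the case of prefixes, it adds a unit to some coordinate $a\le j$ and removes one from $\eta$, and $c^j_a\ge c^j_\eta$.

By (a) and (b), the vectors $x(\sigma)$ lie in a finite set that does not depend on $N$. If such an algorithm existed for every $N$, K\H{o}nig's lemma would give a function $x$ on all histories that satisfies (a)--(c). We show that no such function exists.

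Choose a history $\sigma^*$ that minimizes $x_0$, and let $X$ be the set of values of $x$ on its extensions. By (b), the coordinate $x_0$ varies on $X$ within an interval of length $L|T_0|$. The function
\[
f(\lambda)=\max_{x\in X}\Big(\lambda x_0-\sum_{i=1}^n i\,x_i\Big)
\]
is convex and piecewise linear, and all its slopes lie in that interval. For $j\in[n]$, take an extension $\sigma$ that attains $f(-j)$. By (c), both $\sigma_0$ and $\sigma_j$ attain it as well, and their values of $x_0$ differ by $|T_j|$. So the slope of $f$ jumps by at least $|T_j|$ at $-j$. Summing over $j$ gives $R|T_0|\le L|T_0|$, which contradicts $L<R$.

Hence, for some $N$, every deterministic algorithm has a flow time above $L$ on a history with at most $N$ rounds. Lemma~\ref{lem:yao} gives the bound $L/2\ge(R-1)/2$.\qed

\subsection{Proof of Lemma~\ref{lem:density}}

Take a ball that attains $D$, with radius $r$ and $N=Dr+1$ vertices, and a breadth-first search tree of this ball. Since $D\ge1$, the number $s=\sqrt{Nr}$ satisfies $1\le s<N$. Let $T_0$ consist of the vertices whose subtrees have more than $s$ vertices. This set is connected and contains the root. Its lowest vertices have disjoint subtrees, so there are at most $N/s$ of them. Each vertex of $T_0$ has a child, and hence depth at most $r-1$. Therefore $|T_0|\le rN/s=s$.

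Removing $T_0$ from the tree leaves subtrees $S_1,\dots,S_n$. Each is adjacent to $T_0$ and has at most $s$ vertices. Let $T_j$ be a connected subset of $S_j$ that contains its root and has $\min\{|S_j|,|T_0|\}$ vertices. Then $|T_j|/|T_0|\ge|S_j|/s$. The order of this hub is at least
\[
(N-|T_0|)/s\ge\sqrt{N/r}-1\ge\sqrt D-1.\qquad\qed
\]

\end{document}
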